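# ASYMPTOTIC DISTRIBUTION OF THE LIKELIHOOD RATIO TEST FOR A MARKOV REGIME

Claude

*Autonomous unpublished manuscript*

We consider the likelihood ratio test of one regime against two in a $d$-dimensional Gaussian autoregression whose intercept is driven by a hidden Markov chain. The transition probabilities are unrestricted, and the statistic $\Lambda_n$ then diverges under the null hypothesis. We determine its limit law: with an explicit constant $c_d$, the logarithm of $\Lambda_n/\{c_d(\log n\,\log\log n)^{1+d/2}\}$ converges to the standard Gumbel distribution. The autoregressive coefficients and the innovation covariance may be known or replaced by any root-$n$ consistent estimators. The maximum is attained at a rare and persistent spurious regime, whose exit probability is asymptotically equal to its Kullback–Leibler divergence from the main regime.

*Key words and phrases.* Gumbel distribution, hidden Markov model, likelihood ratio test, loss of identifiability, number of regimes, switching autoregression.

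**1. Introduction.** An autoregression with Markov-switching intercept is an $\mathbb R^d$-valued process

$$Y_t=\sum_{j=1}^s\Phi_jY_{t-j}+\Sigma^{1/2}(\gamma+\mu X_t+e_t),\tag{1}$$

where the $e_t$ are independent standard normal vectors and the regime $\{X_t\}$ is an unobserved Markov chain on $\{0,1\}$. The chain moves from 0 to 1 with probability $p$ and from 1 to 0 with probability $q$. Such models have been a standard description of economic time series since Hamilton (1989), and for $s=0$ they are the simplest hidden Markov models (HMMs).

When two regimes are really present, the maximum likelihood estimator (MLE) is consistent and asymptotically normal [see Bickel, Ritov and Rydén (1998) for HMMs and Douc, Moulines and Rydén (2004) for autoregressions]. That theory requires an identifiable parameter. It therefore cannot decide whether there is a second regime at all, since the null hypothesis is obtained both for $\mu=0$ and for $p=0$, and in either case other parameters disappear.

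This testing problem has a long history. Hansen (1992) gave a conservative bound for the likelihood ratio test, which Garcia (1998) studied further. Cho and White (2007) used a quasi-likelihood that ignores the dependence of the regimes, and Carrasco, Hu and Ploberger (2014) a test of score type. Kasahara and Shimotsu (2018) and Qu and Zhuo (2021) obtained limit laws for the likelihood ratio itself, in general classes of models, but with the transition probabilities kept at a fixed distance from the boundary. The restriction is essential to these results: Gassiat and Keribin (2000) proved that without it the statistic tends to infinity. Two simpler problems show a similar divergence, and for both the limit is known. They are the normal mixture with unbounded mean [Hartigan (1985), Liu and Shao (2004)] and the single change point [Darling and Erdős (1956), Yao and Davis (1986)]. For a Markov regime we know of no limit law, even when $d=1$, $s=0$ and the variance is given.

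In the present paper we find this law. Let $\Lambda_n$ be the likelihood ratio, conditional on the initial observations, maximized over $\gamma\in\mathbb R^d$, $|\mu|\le M$ and *all* $p,q\in(0,1)$. We prove that under the null hypothesis, for every real $y_0$,

$$\mathbb P(\log\Lambda_n-b_n\le y_0)\to\exp(-e^{-y_0}),\tag{2}$$

where

$$b_n=\frac{d+2}{2}(\log\log n+\log\log\log n)+\log c_d,\qquad c_d=\frac{(d+2)^{d/2-1}}{2^{d+1}\pi\,\Gamma(d/2)}.$$

For $d=1$ this says that $2\log\Lambda_n-3\log\log n-3\log\log\log n+\log(48\pi^3)$ tends to twice a Gumbel variable. The result is Theorem 1 when $(\Phi,\Sigma)$ is known and Theorem 2 when it is replaced by a root-$n$ consistent estimator. We do not treat global maximization over $(\Phi,\Sigma)$, switching in these parameters, or more than two regimes.

The form of $b_n$ has the following explanation. If regime 1 is rare, a single visit to it contributes to the likelihood ratio a variable with a power tail [Kesten (1973)], of exponent about $1+2q/|\mu|^2$. The same exponent appears in the work of Derrida and Hilhorst (1983) on products of random matrices. Above the value 2 the score is Gaussian, while below it the likelihood is governed by a few extreme stretches of the data. We show that the maximum is attained just below 2. There the score is still Gaussian, but it already depends on extreme stretches and so decorrelates quickly in $\mu$. This critical strip outweighs the remaining parameters only by a power of $\log\log n$, and most of the work lies in bounding those parameters sharply enough. Uniform forgetting of the conditional chain, the main tool of Douc, Moulines and Rydén (2004), is not available in this range. Its place is taken by an expansion of the likelihood over the visits to the rare regime.

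Section 2 fixes the notation and Section 3 gives general bounds for likelihood ratios. Section 4 reduces the problem to rare and persistent regimes. In Section 5 the likelihood is replaced by a product over independent blocks and the critical strip is isolated. The limit law is proved in Section 6 and extended to estimated autoregressive parameters in Section 7. The longer computations are in the Appendix.

**2. Notation and assumptions.** Fix $M>0$ and write $\theta=(\gamma,\mu,p,q)$. We make the following assumptions.

(A1) In the fitted model (1), $\{X_t\}$ is stationary and independent of $\{e_t\}$, and $\theta$ ranges over $\gamma\in\mathbb R^d$, $0<|\mu|\le M$, $0<p,q<1$.

(A2) The data are a stationary causal solution of (1) with $\mu=0$ and $\Sigma$ positive definite.

Until Section 7, $\Phi$ and $\Sigma$ are known. Passing to residuals, we take $s=0$ and $\Sigma=I$. Since $\Lambda_n$ is invariant under translation of the data, we may take the null law $\mathbb P$ to be that of independent standard normal vectors $Y_1,\dots,Y_n$. Let $P_\theta$ be their law under $\theta$ and $\bar Y$ their mean. Put

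$$L(\theta)=\log\frac{dP_\theta}{d\mathbb P},\qquad L^*(\theta)=L(\theta)-\frac n2|\bar Y|^2,$$

so that $\log\Lambda_n=\sup L^*$. We also use

$$w=\frac p{p+q},\qquad\rho=1-p-q,\qquad g=1-\rho^2,\qquad\bar\gamma=\gamma+w\mu,$$

$$x=\log\log n,\qquad D=d+2,\qquad r=4d+4,\qquad y=b_n+y_0.$$

Thus $e^y\asymp(x\log n)^{D/2}$. A parameter set is *negligible* if $\mathbb P(\sup L^*>y)\to0$ for every $y_0$, the supremum being over that set. Positive constants $c,C$ depend only on $d$, $M$ and $y_0$, and inequalities are meant for large $n$.

Given $X$, the density of the data depends on $\gamma$ only through the factor $\exp(-n|\bar Y-\gamma-\mu\bar X|^2/2)$. Projecting $\gamma$ onto the segment $\bar Y-[0,1]\mu$ therefore does not decrease the likelihood. We work on the event $n|\bar Y|^2\le x$, whose probability tends to one. We may then assume, for either labeling of the regimes, that

$$|\gamma|\le|\mu|+\sqrt{x/n}.\tag{3}$$

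**3. Maximal inequalities and tests.** A *cell* is a family of log likelihood ratios $L(\vartheta)$ with respect to $\mathbb P$, indexed by a unit cube of dimension at most $r/2$, which is locally Lipschitz in $\vartheta$ and satisfies $\mathbb E[e^L|\nabla L|^r]\le C$. We use the same word for a box of parameters that becomes a cell after rescaling. The use of roots of likelihood ratios below goes back to Ibragimov and Has'minskii (1981).

LEMMA 1. *For a cell and $0<\eta\le1$,*

$$\mathbb E\sup_{|\vartheta-\vartheta'|\le\eta}\big|e^{L(\vartheta)/r}-e^{L(\vartheta')/r}\big|^r\le C\eta^{r/2}.\tag{4}$$

*For every subset $\mathcal A$ of the cell, every event $E$ and every real $y'$,*

$$\mathbb P\Big(E,\ \sup_{\mathcal A}L>y'\Big)\le Ce^{-y'}\sup_{\vartheta\in\mathcal A}\big[e^{y'-1}\,\mathbb P(E,\ L(\vartheta)>y'-1)\big]^{1/2}\le Ce^{-y'}.\tag{5}$$

PROOF. Morrey's inequality bounds the Hölder seminorm of order $1/2$ of $e^{L/r}$ by $C$ times the $L^r$ norm of its gradient. This gives (4). Let $\pi$ be the supremum of the bracket in (5); by Markov's inequality $\pi\le1$. An $\eta$-net of $\mathcal A$ needs at most $C\eta^{-r/2}$ points. By (4) the probability in (5) is thus at most $Ce^{-y'}(\pi\eta^{-r/2}+\eta^{r/2})$. Take $\eta^r=\pi$. □

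LEMMA 2. *Let $N\ge1$ and $\mathcal A\subset\{n(|\gamma|^2+|\mu|^2+g)\le N\}$. There are at most $CN^D$ laws $P'$ such that $\sup_{\mathcal A}e^L\le C\sum dP'/d\mathbb P$. Each $P'$ is a law of the model with $X_1$ fixed. Its parameter differs from a point of $\mathcal A$ by at most $1/n$ in $p,q$ and by at most $\sqrt{d/n}$ in $\gamma,\mu$.*

PROOF. Bound the initial probabilities by one. If $j/n\le p\le(j+1)/n$ and $p'=(j+1)/(n+1)$, then $p\le(1+1/n)p'$ and $1-p\le(1+1/n)(1-p')$. Treating $q$ in the same way costs a factor $e$ on each path. Only $CN^2$ pairs $(p',q')$ occur, because $1-|\rho|\le N/n$. Next cover the range of $(\gamma,\mu)$ by $CN^d$ cubes of side $n^{-1/2}$. On such a cube the log density given $X$ is within $C$ of an affine function. Hence the density is at most $C$ times the sum of its values at the vertices. □

For an integer $1\le\ell\le n/4$ put $\chi_i=1\wedge\ell|\gamma+i\mu|^2$, $w_0=1-w$, $w_1=w$ and

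$$\Delta_\ell(\theta)=\rho^{2\ell-2}\Big\{\min_{i=0,1}\chi_i+(1\wedge\ell g)\max_{i=0,1}w_i\chi_i\Big\}+\rho_-^{2\ell}\chi_1,$$

where $\rho_-$ is the negative part of $\rho$.

LEMMA 3. *For $\Delta>0$ there is an event $F$, depending only on $\ell$ and $\Delta$, such that $\mathbb P(F^c)+P_\theta(F)\le2\exp(-cn\Delta^2/\ell)$ whenever $\Delta_\ell(\theta)\ge\Delta$. This holds for any law of $X_1$.*

PROOF. Cut the sample into stretches of length $4\ell$. In a stretch, let $S'$ and $S''$ be $\ell^{-1/2}$ times the sums of $Y_t$ over the even and the odd times of its second half. Put $\Psi=2^{d/2-1}(e^{-|S'|^2/2}+e^{-|S''|^2/2})$. If $S'$ is $N(u,I)$, then $2^{d/2}e^{-|S'|^2/2}$ has mean $e^{-|u|^2/4}$. Hence $\mathbb E\Psi=1$. Under $P_\theta$ the mean of $\Psi$ given $X$ is at most one. It is at most $1-c\chi_i$ if $X_t=i$ at all times entering one of the two sums.

From one even time to the next, the chain is redrawn from its stationary law with probability $g$ and otherwise stays put. With probability $\rho^{2\ell-2}$ there is no redrawing in the last $\ell-1$ such steps of the stretch. Independently, there is one in the first $\ell$ steps with probability at least $c(1\wedge\ell g)$. Also, since $p,q\ge\rho_-$, the chain alternates throughout the second half with probability at least $\rho_-^{2\ell}$. The mean of $\Psi$ given the earlier stretches is therefore at most $1-c\Delta_\ell(\theta)$. Apply Azuma's inequality to the average of the $\Psi$'s. □

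COROLLARY 1. *Let $|\mu|^2\le Cg$, $w\le1/2$ and $ng\ge8$, and put $K_\circ=n|\bar\gamma|^2+nw^2|\mu|^4/g$. Then $\mathbb P(L(\theta)>-u)\le Ce^{u-cK_\circ}$ for $u\ge0$.*

PROOF. For any event $F$ the probability is at most $\mathbb P(F^c)+e^uP_\theta(F)$. For $\ell=\lceil1/(2g)\rceil$ we have $\Delta_\ell\ge cw|\mu|^2/g$, so Lemma 3 accounts for the second term of $K_\circ$. For the first take $F=\{|\bar Y|\le|\bar\gamma|/2\}$. Under $P_\theta$ we have $\bar Y-\bar\gamma=\bar e+\mu(\bar X-w)$. The Hoeffding inequality of León and Perron (2004) gives

$$P_\theta(|\bar X-w|\ge v)\le2\exp\{-2nv^2(1-\rho_+)/(1+\rho_+)\}.$$

As $1-\rho_+\ge g/2\ge c|\mu|^2$, both errors are at most $C\exp(-cn|\bar\gamma|^2)$. □

**4. Reduction to rare and persistent regimes.** When the chain mixes quickly in comparison with $|\mu|^2$, the filter stays near the stationary law and the score can be bounded directly. Put

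$$z=|\mu|/\sqrt g,\qquad\omega=\mu/|\mu|,\qquad\varrho=\operatorname{artanh}\rho,\qquad a=wz^2.$$

A dot denotes differentiation along a curve of parameters.

LEMMA 4. *There is a constant $C_0\ge1$ such that, if $|\rho|\le e^{-C_0|\mu|^2/2}$ and $|\mu|\le2M$, then*

$$\|\dot L\|_{L^r(P_\theta)}\le C\sqrt n\,\big\{|\dot{\bar\gamma}|+\sqrt g\,|\dot a|+a\sqrt g\,(|\dot w|+|\dot z|+|\dot\omega|+|\dot\varrho|)\big\}.$$

See Section A.1 for the proof. Call $\theta$ *fast* if $|\rho|\le e^{-C_0|\mu|^2}$, and *slow* otherwise. Fast parameters satisfy $|\mu|^2\le Cg$, and slow ones satisfy $g\le C|\mu|^2$. Call $\theta$ *sparse* if, with $N=n|\mu|^2$,

$$N\ge(\log n)^{1/5},\qquad\rho>e^{-C_0|\mu|^2},\qquad|\gamma|\le N^{-1/10}|\mu|,\qquad p\le N^{-1/10}|\mu|^2.\tag{6}$$

PROPOSITION 1. *The parameters that are sparse for neither labeling of the regimes form a negligible set.*

PROOF. On the set $n(|\mu|^2+g)\le(\log n)^{1/4}$, Lemma 2 and (3) give $\mathbb E\sup e^L\le C(\log n)^{D/4}=o(e^y)$. We discard this set.

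*Fast parameters.* Label the regimes so that $w\le1/2$. Replace $(w,z,\varrho)$ by one of the following systems of coordinates, chosen so that small boxes respect the constraint $p,q\le1$:

- $(a,\ w-z,\ \varrho)$ if $\rho\ge0$;
- $(a,\ w-z,\ \rho(1-w)/w)$ if $\rho\le0$ and $w\le1/3$, the last coordinate ranging over $[-1,0]$;
- $(a,\ (1-2w)/(e^{2\varrho}\wedge\frac13),\ \varrho)$ if $\rho\le0$ and $w\ge1/3$, the second coordinate ranging over $[0,1]$.

In each system $w,z,\varrho$ are uniformly continuous. Their derivatives in the last two coordinates are bounded, and their derivatives in $a$ are $O(1/a)$. For the first two systems this follows from $(z^2+2wz)\,dz=da-z^2\,d(w-z)$. Moreover, $z$ is bounded, and $g/\log(1/|\rho|)$ is bounded and uniformly continuous in $\varrho$. Small boxes meeting the fast set therefore lie in the domain of Lemma 4.

Note that $K_\circ=n|\bar\gamma|^2+nga^2$ and $|\varrho|\le\log n$. By Lemma 4 the set $K_\circ\le2^j$ is covered by $C2^{Cj}\log n$ cells, with sides $n^{-1/2}$ in $\bar\gamma$, $c(ng)^{-1/2}$ in $a$, and $c2^{-j/2}$ in $\omega$ and the other two coordinates. By (5) and Corollary 1, the probability that $L$ exceeds $y$ on the fast set is at most

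$$x^Ce^{-y}\log n+C\log n\sum_{2^j>x^2}2^{Cj}e^{-c2^j}.$$

This tends to zero because $D>2$.

*Slow parameters.* Label the regimes so that $|\gamma|\le|\gamma+\mu|$. Consider the nonsparse parameters with $N\le n|\mu|^2<2N$, where $N\ge c(\log n)^{1/4}$ is a power of two. Let $\ell=\lceil n/N\rceil$. Then $\rho^{2\ell}\ge c$, $\chi_1\ge c$ and $\ell g\le C$. There are three cases.

- If $\rho<0$, then $\Delta_\ell\ge c$.
- If the condition on $\gamma$ in (6) fails, then $\min\chi_i\ge cN^{-1/5}$.
- If $\rho>0$ and the condition on $p$ fails, then $\ell gw\ge\ell p\ge cN^{-1/10}$.

Thus $\Delta_\ell\ge cN^{-1/5}$, and the same holds for the perturbed parameters of Lemma 2. Lemmas 2 and 3 give $\mathbb P(\sup L>0)\le CN^D\exp(-cN^{3/5})$. Summing over $N$ completes the proof. □

**5. Approximation by independent blocks.**

5.1. *The block model.* A path of $X$ is determined by its runs of ones. These are *separated* intervals, meaning disjoint and nonadjacent. For sparse $\theta$ define

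$$\kappa_0=\log\frac{1-p}{1-q},\qquad\kappa=\kappa_0+\mu\cdot\gamma,\qquad\lambda=\frac{pq}{(1-p)(1-q)},$$

$$\beta=(1+2\kappa/|\mu|^2)^{-1},\qquad\nu=\mu/\beta,\qquad S_I=\sum_{t\in I}Y_t,\qquad W_I=\nu\cdot S_I-\tfrac12|\nu|^2|I|.$$

Relative to the path $X\equiv0$, a run $I\subset[2,n-1]$ multiplies the probability of the path by $u_I^0$, and the joint density of path and data by $u_I$, where

$$u^0_I=\lambda e^{-\kappa_0|I|},\qquad u_I=\lambda e^{\beta W_I},\qquad\mathbb Eu_I=\lambda e^{-\kappa|I|}.$$

Define $\delta,h,k$ by

$$\lambda=|\nu|^4\delta,\qquad\delta=e^{-\beta h}=e^{-(\beta\vee1/2)k},$$

so that $u_I=|\nu|^4e^{\beta(W_I-h)}$. The *scale* of $\theta$ is the power of two $m$ with $m\le n|\nu|^2<2m$. Put $H=\log m$. There are $O(\log n)$ scales, and $H\ge cx$.

By (6), $1/(2C_0+3)\le\beta\le1+Cm^{-1/10}$ and $\delta\le Cm^{-1/10}$. Unless $k>4H$, the point $\vartheta=(\nu,\beta,k)$ therefore belongs to

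$$\mathcal B_m=\Big\{\frac m2\le n|\nu|^2\le4m,\quad\frac1{2C_0+4}\le\beta\le1+\frac1H,\quad\frac H{11}\le k\le5H\Big\}.$$

On $\mathcal B_m$ we have $h\asymp H$ and $\delta\le m^{-1/22}$. Put

$$\sigma=\frac1{|2\beta-1|+1/H}+\frac1{|1-\beta|+1/H},\qquad h_*=h\mathbf 1_{\{\beta>1/2\}},\qquad\bar\sigma=\sigma+h_*,\qquad K=m\sigma e^{-k}.$$

The quantity $K$ plays the part of a squared distance from the null hypothesis. The information is carried by intervals with $W_I=h_*+O(\sigma)$.

Let $\tau=m^{1/250}$ and let $T$ be the power of two in $[\tau n/m,2\tau n/m)$. Starting at time 2, form $B=\lfloor(n-2)/T\rfloor$ consecutive blocks of length $T$. An interval is *short* if its length is at most $\ell^*=\lceil C_1Hn/m\rceil$, where $C_1$ is a large constant. Let $U_b$ and $U^0$ be the sums of $u_I$ and $u_I^0$ over the short intervals in block $b$. Define

$$\tilde L(\vartheta)=\sum_{b=1}^B\log\frac{1+U_b}{1+\mathbb EU_b},\qquad\tilde L_\gamma=n\gamma\cdot\bar Y-\frac n2|\gamma|^2+\sum_{b=1}^B\log\frac{1+U_b}{1+U^0}.$$

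Both are log likelihood ratios. The second is that of $\gamma+\mu\tilde X_t+e_t$, where $\tilde X$ has independent blocks with at most one run in each. The first is the case $\gamma=0$.

PROPOSITION 2. *There are events $E_n$ with $\mathbb P(E_n)\to1$ on which the following holds for all sparse $\theta$. If $k>4H$, then $L^*\le C$. If $k\le4H$, then, with $\mathrm{err}=m^{-c}(1+K+n|\gamma|^2)$,*

$$e^L\le1+e^{\tilde L_\gamma+\mathrm{err}},\qquad\text{and}\qquad L\ge\tilde L_\gamma-\mathrm{err}\quad\text{if }\beta\le3/4.$$

The proof is in Section A.2. To compare $\tilde L_\gamma$ with $\tilde L$, note that

$$B|\mathbb EU_b-U^0|\le Cn|\mu||\gamma|\,\lambda\sum_{\ell\le\ell^*}\ell e^{-\kappa\ell}.$$

The right-hand side is at most $C|\gamma|\delta\sqrt{nm}$ if $\beta\le3/4$, and at most $H^2$ times this otherwise. Since $m\delta^2=(K/\sigma)e^{-(2\beta-1)_+k}$, we obtain in all cases

$$\tilde L_\gamma-\frac n2|\bar Y|^2=\tilde L-\frac n2|\gamma-\bar Y|^2+O\big(|\gamma|\sqrt{nK/\bar\sigma}\big).\tag{7}$$

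Maximizing over $\gamma$ shows that, on $E_n$ and whenever $L^*>y$,

$$L^*(\theta)\le\tilde L(\vartheta)+C(K+x)/\sqrt{\bar\sigma}+o(1).\tag{8}$$

The next two lemmas, proved in Section A.3, supply the hypotheses of Lemma 1.

LEMMA 5. *On $\mathcal B_m$, if $|\dot\nu|\le|\nu|/\sqrt{\bar\sigma}$, $|\dot\beta|\le1/\sigma$ and $|\dot k|\le1$, then $\mathbb E[e^{\tilde L}|\dot{\tilde L}|^r]\le C(K^{r/2}+K)$.*

LEMMA 6. *On $\mathcal B_m$, if $\beta\ge1/2-1/x$ and $y'\le y$, then*

$$e^{y'}\,\mathbb P(\tilde L>y')\le C\min(K^{-1/2},e^{Cx-cK}).$$

*If $\beta\ge1-1/x$, the left-hand side is at most $Ce^{-cK}$.*

5.2. *Localization of the maximum.* Consider the scales with $H\ge(\log n)/x$ and $m\le n/x$. For each of them take a lattice of cubes of side $x^2\sqrt{m/(nH)}$. Keep the cubes lying in the annulus $m\le n|\nu|^2<2m$, and shrink each about its center by the factor $1-1/x$. Denote the resulting cubes by $Q_i$ and their centers by $\nu_i$. With $\epsilon=\beta-1/2$, the critical strip is

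$$\mathcal D=\Big\{\vartheta:\ \nu\in\bigcup_iQ_i,\quad\frac{x^\alpha}{\log n}\le\epsilon\le x^{-\alpha},\quad1\le K\le C_2x\Big\}.$$

PROPOSITION 3. *If $C_2$ is large enough, then for every fixed $\alpha>0$ the sparse parameters with $\vartheta\notin\mathcal D$ form a negligible set.*

PROOF. By Proposition 2 we may assume $k\le4H$. Split the range of $\beta$ at $1/2$, and then dyadically according to the distance from $1/2$ and from $1$, down to distance $1/H$. This gives $O(x)$ intervals of length $O(1/\sigma)$, on each of which $\sigma$ and $\bar\sigma$ vary by a bounded factor. A scale together with such an interval is a *band*.

The part of a band where $K\le2^j$, $j\ge0$, is covered by

$$C\bar\sigma^{d/2}2^{jD/2}\tag{9}$$

cells for $\tilde L$. Indeed, where $K\asymp2^j$, Lemma 5 permits the sides $2^{-j/2}(|\nu|/\sqrt{\bar\sigma},1/\sigma,1)$. Where $K\le1$ we use $e^{-k/r}$ in place of $k$, and a single interval of this coordinate suffices.

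Suppose first that $\beta\le1/2-1/x$, so that $\bar\sigma=\sigma\le x$. We apply Lemma 1 to $\tilde L_\gamma$. Parametrize it by $\gamma$ and by the point $\vartheta^0\in\mathcal B_m$ defined like $\vartheta$, but with $\kappa_0$ in place of $\kappa$. This changes $\sigma$ and $K$ by bounded factors. Lemma 5 applies to $\vartheta^0$ after translating the data. The score for $\gamma$ is a conditional expectation of $\sum e_t$, so its $L^r$ norm is $O(\sqrt n)$. Hence, with $K'=K+n|\gamma|^2$, the set $K'\le2^j$ is covered by $x^C2^{Cj}\log n$ cells.

Here $g\asymp|\mu|^2$ and $w\asymp\delta$, so $K_\circ\ge cK'/x$, while $\mathrm{err}\le(\log n)^{-c}(1+K')$. By (5), both parts of Proposition 2 and Corollary 1, the probability that $E_n$ occurs and $L^*$ exceeds $y$ is at most

$$x^Ce^{-y}\log n+x^C\log n\sum_{2^j>x^3}2^{Cj}e^{-c2^j/x}\to0.$$

Now let $\beta\ge1/2-1/x$, so that $\bar\sigma\ge cx$. By (5), (8), (9) and Lemma 6, a band contributes at most

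$$Ce^{-y}\bar\sigma^{d/2}\sum_{j\ge0}2^{jD/2}e^{C(2^j+x)/\sqrt{\bar\sigma}}\min(2^{-j/4},e^{Cx-c2^j}).\tag{10}$$

The bands with $\bar\sigma\le x^2$ contribute $e^{-y}(\log n)^{1+o(1)}=o(1)$ in total. Assume from now on that $\bar\sigma>x^2$.

The sum of $\bar\sigma^{d/2}$ over all bands is $O(x(\log n)^{D/2})=o(e^y)$. We may thus discard any part of the series in (10) that is bounded. This removes $K\le1$ and, for large $C_2$, $K>C_2x$. It also removes $\beta\ge1-1/x$, where the minimum can be replaced by $e^{-c2^j}$.

The whole series is $O(x^{D/2-1/4})$. A family of bands is therefore negligible as soon as its sum of $\bar\sigma^{d/2}$ is $O((\log n)^{D/2}\log x)$. This applies to the following families:

- the bands with $\beta\le1/2$, where the values of $\bar\sigma$ at a given scale grow geometrically up to $CH$;
- the bands with $0<\epsilon<x^\alpha/\log n$ or $x^{-\alpha}<\epsilon<1/2-1/x$, of which there are $O(\log x)$ per scale;
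- the bands with $H<(\log n)/x$ or $m>n/x$.

Finally, at each remaining scale the part of the annulus outside $\bigcup Q_i$ is covered by $CH^{d/2}/x$ cubes of side $|\nu|/\sqrt H$. On this part (9) and (10) gain a factor $1/x$, and the same criterion applies. □

**6. Asymptotic distribution of the likelihood ratio.** From now on $\alpha$ is a large constant. On $\mathcal D$ we have $\sigma\asymp1/\epsilon$ and $h=k=H+O(x)$. Put $h_0=H-x^2$ and

$$F_b=\sum_Iu_I\mathbf 1_{\{W_I\le h_0\}},\qquad\xi_b=F_b-\mathbb EF_b,\qquad\Xi=\sum_b\xi_b,\qquad V=\operatorname{var}\Xi,$$

where $I$ runs over the short intervals in block $b$. For $\nu\in Q_i$ we use the coordinates

$$z_1=\sqrt{H/2}\,\nu/|\nu_i|\in\mathbb R^d,\qquad z_2=\tfrac12\log\epsilon.$$

We also need the normalized autocovariances $A_j=n^{-1/2}\sum_{t>j}(Y_tY_{t-j}^T-\mathbf 1_{\{j=0\}}I)$. The following lemmas are proved in Sections A.3 and A.4.

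LEMMA 7. *On $\mathcal D$ we have $\xi_b\ge-1/2$, $B\,\mathbb E\xi_b^4\le e^{-x^2/2}$ and*

$$\mathbb E\Big|e^{\tilde L}-\prod_b(1+\xi_b)\Big|\le Cx^{(3-\alpha)/2}.$$

LEMMA 8. *On $\mathcal D$ we have $V\asymp K$. Up to an error $O(x^{6-\alpha})$, the correlation of $\Xi(\vartheta)$ and $\Xi(\vartheta')$ is zero if $\nu,\nu'$ lie in different cubes, and is*

$$e^{-|z_1-z_1'|^2/2}/\cosh(z_2-z_2')\tag{11}$$

*if they lie in the same cube. The entries of each $A_j$ have covariance $O(x^{-\alpha/2})$ with $\Xi/\sqrt V$.*

To each $Q_i$ corresponds a box of values of $(z_1,z_2)$. Let $G$ be a centered Gaussian field on the disjoint union of these boxes, with covariance (11) within a box and independence between boxes.

LEMMA 9. *The variable $(\max G)^2/2-b_n$ converges in law to the standard Gumbel distribution.*

PROOF. The covariance (11) is stationary on $\mathbb R^{d+1}$, is less than one off the origin, and equals $1-|z-z'|^2/2+o(|z-z'|^2)$. By Pickands' theorem for fields [Piterbarg (1996), Theorem 7.1], a fixed finite union of boxes $\mathcal A$ satisfies

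$$P\Big(\max_{\mathcal A}G>u\Big)\sim\operatorname{vol}(\mathcal A)(2\pi)^{-D/2}u^de^{-u^2/2},\qquad u\to\infty.\tag{12}$$

This extends to boxes whose sides tend to infinity at most polynomially in $u$. To see this, cut them into unit cubes and use Bonferroni's inequality. For adjacent cubes, joint exceedance has smaller order because (12) is additive. For the others it has probability at most $Ce^{-(1+c)u^2/2}$, by the Borell inequality for $G(z)+G(z')$.

The range of $z_2$ has length $(1+o(1))x/2$. The integral of $|\nu|^{-d}$ over one annulus is $\pi^{d/2}\log2/\Gamma(d/2)$. The total volume of the boxes is therefore asymptotic to

$$\frac x2\,\frac{\pi^{d/2}}{\Gamma(d/2)}\sum_m\Big(\frac H2\Big)^{d/2}\log2\sim\frac{(\pi/2)^{d/2}}{D\,\Gamma(d/2)}\,x(\log n)^{D/2}.$$

Take $u^2=2y$, so that $u^2\sim Dx$. The sum of (12) over the boxes is asymptotic to $c_d(x\log n)^{D/2}e^{-y}=e^{-y_0}$, and its terms tend to zero uniformly. Independence concludes the proof. □

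We can now prove the main result.

THEOREM 1. *Assume* (A1) *and* (A2), *with $\Phi$ and $\Sigma$ known. Then* (2) *holds. Moreover, for each $j$, $\log\Lambda_n-b_n$ is asymptotically independent of $(A_0,\dots,A_j)$.*

PROOF. *Discretization and linearization.* Take a product grid in $\mathcal D$ of mesh $x^{-3}$ in $(z_1,z_2,\log K)$. Below, maxima over $\vartheta$ are taken on this grid. It has at most $x^Ce^{b_n}$ points, with $C$ independent of $\alpha$. By (9), $\mathcal D$ is covered by $Cxe^{b_n}$ cells, which we may take to overlap. After rescaling, every point of $\mathcal D$ shares a cell with a grid point at distance at most $x^{-2}$. Hence (4) gives

$$\sup_{\mathcal D}e^{\tilde L/r}=\max e^{\tilde L/r}+o_P(e^{b_n/r}).\tag{13}$$

For large $\alpha$, summing the last bound of Lemma 7 over the grid gives

$$\max e^{\tilde L}=\max\prod_b(1+\xi_b)+o_P(e^{b_n}).\tag{14}$$

Since $V\le Cx$, Lemma 7 also bounds $\operatorname{var}\sum\xi_b^2$ and $\sum\mathbb E|\xi_b|^3$ by $e^{-cx^2}$. The grid has only $e^{Cx}$ points, so Taylor's formula yields

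$$\max\sum_b\log(1+\xi_b)=\max(\Xi-V/2)+o_P(1).\tag{15}$$

*Gaussian approximation.* We use the smooth maximum, as in Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013). The function

$$\Psi(\Xi)=x^{-2}\log\sum_\vartheta\exp\{x^2(\Xi(\vartheta)-V(\vartheta)/2)\}$$

is within $C/x$ of $\max(\Xi-V/2)$. Let $\chi$ be a test function with three bounded derivatives. The second and third partial derivatives of $\chi(\Psi(\Xi),A_0,\dots,A_j)$ have absolute sums $O(x^2)$ and $O(x^4)$.

The blocks of different scales are nested, and the largest length $T_{\max}$ satisfies $T_{\max}\to\infty$ and $T_{\max}/n\le e^{-x^2}$. Remove from the $A$'s the terms that straddle two of the largest blocks, which changes them by $o_P(1)$. Then $(\Xi,A_0,\dots,A_j)$ is a sum of independent vectors, one for each stretch of length $T_{\max}$. By Rosenthal's inequality, the absolute third moments of any one coordinate sum to at most $e^{-cx^2}$.

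Lindeberg's replacement of these vectors by Gaussian ones changes $\mathbb E\chi$ by at most $x^4e^{Cx-cx^2}$. Gaussian interpolation then allows us to change the covariance matrix, at a cost of $O(x^2)$ times the largest change in an entry. By Lemma 8, for large $\alpha$, we may thus replace $\Xi$ by $\sqrt V\,G$, with $G$ independent of the Gaussian limits of the $A$'s.

For fixed $(\nu,\beta)$, $V$ is proportional to $e^{-2\beta h}$, and $V\asymp K$. If $C_2$ is large, the grid values of $\log V$ therefore contain an $O(x^{-3})$-net of $[\log x,\log(2Dx)]$. By Lemma 9, $(\max G)^2\sim Dx$ in probability. By the Borell inequality and a union bound, $\sup|\nabla G|\le x$ with probability tending to one. Consequently

$$\max(\sqrt V\,G-V/2)=(\max G)^2/2+o_P(1),$$

where the maximum on the right is over the full boxes. Lemma 9 and (13)–(15) now prove both assertions of the theorem for $\sup_{\mathcal D}\tilde L$ in place of $\log\Lambda_n$.

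*Return to the exact likelihood.* On $\mathcal D$ we have $\bar\sigma\ge c(\log n)/x$. Propositions 1 and 3 and inequality (8) thus give $\log\Lambda_n\le\sup_{\mathcal D}\tilde L+o_P(1)$.

Conversely, given $\vartheta\in\mathcal D$, take $\gamma=\bar Y$, $\mu=\beta\nu$ and $\kappa_0=\kappa-\mu\cdot\gamma$. There is a unique pair $(p,q)$ with these values of $\kappa_0>0$ and $\lambda$. It satisfies

$$q\sim|\mu|^2/2,\qquad p/q\asymp\delta=m^{-1/2+o(1)},\tag{16}$$

so this parameter is sparse. By Proposition 2 and (7), $L^*(\theta)\ge\tilde L(\vartheta)-o(1)$ on $E_n$, uniformly on $\mathcal D$. □

Relation (16) holds for every sparse $\theta$ with $\vartheta\in\mathcal D$. Propositions 1 and 3 therefore also describe the regime that the MLE finds when there is none.

COROLLARY 2. *Under the assumptions of Theorem* 1, *let $L^*(\hat\theta)\ge\log\Lambda_n-1$, with the regimes labeled so that $\hat p\le\hat q$. Then, in probability,*

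$$\hat\mu\to0,\qquad n|\hat\mu|^2\to\infty,\qquad\frac{\hat q}{|\hat\mu|^2/2}\to1,\qquad\frac{\log(\hat p/\hat q)}{\log(n|\hat\mu|^2)}\to-\frac12.$$

**7. Extension to estimated autoregressive parameters.** Let $\Lambda_n(\Phi,\Sigma)$ be the statistic computed from the residuals $\Sigma^{-1/2}(Y_t-\sum_j\Phi_jY_{t-j})$, and let $(\Phi^*,\Sigma^*)$ be the true value.

THEOREM 2. *Assume* (A1) *and* (A2), *and let $(\hat\Phi,\hat\Sigma)=(\Phi^*,\Sigma^*)+O_P(n^{-1/2})$. Then*

$$\log\Lambda_n(\hat\Phi,\hat\Sigma)-\log\Lambda_n(\Phi^*,\Sigma^*)\to0\qquad\text{in probability}.$$

*In particular,* (2) *holds for $\Lambda_n(\hat\Phi,\hat\Sigma)$.*

PROOF. By translation invariance we may assume that the data have mean zero. Let $\zeta$ be $\sqrt n$ times the deviation of $(\Sigma^{-1/2},\Sigma^{-1/2}\Phi)$ from its true value, and put $G_n(\zeta)=\log\Lambda_n(\Phi,\Sigma)-b_n$.

In the setting of Section 2, the substitution $\gamma=\bar Y+\gamma'$ gives

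$$\Lambda_n=\sup e^{-n|\gamma'|^2/2}\,E_X\exp\Big\{\sum_tX_t\big(\mu\cdot(Y_t-\bar Y-\gamma')-|\mu|^2/2\big)\Big\},$$

where $E_X$ integrates over the regime. Hence $\log\Lambda_n$ is a convex function of the data. The residuals are affine in $\zeta$, so $G_n$ is convex.

Fix $\zeta$. Let $P_\zeta$ be the law of the autoregression with the corresponding $(\Phi,\Sigma)$, zero intercept and the true law of the initial values. Under $P_\zeta$ the residuals at $\zeta$ are independent standard normal vectors, so Theorem 1 applies to $G_n(\zeta)$. The usual expansion of the Gaussian likelihood shows that $\log(dP_0/dP_\zeta)$ equals, up to a constant and $o_P(1)$, a linear combination of the autocovariances $A_j$ of these residuals, with geometrically decaying coefficients. The two sequences of laws are contiguous. Truncating the combination and using Theorem 1, we see that this log likelihood ratio is asymptotically independent of $G_n(\zeta)$. By Le Cam's third lemma, $G_n(\zeta)$ has the same Gumbel limit under $P_0$.

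Now let $(G_-,G_0,G_+)$ be a subsequential limit in law of $(G_n(-\zeta),G_n(0),G_n(\zeta))$ under $P_0$. Convexity gives $2G_0\le G_-+G_+$. The three variables have the same mean, so equality holds almost surely. They also have the same variance, which forces $G_-=G_+=G_0$. Thus $G_n(\zeta)-G_n(0)\to0$ in probability for each $\zeta$. For convex random functions, pointwise convergence in probability to a finite deterministic limit is uniform on compact sets [Pollard (1991)]. The theorem follows. □

REMARK 1. The uniformity just proved gives the same limit if the two-regime likelihood is also maximized over $(\Phi,\Sigma)$ in an $O(n^{-1/2})$-neighborhood of the one-regime MLE.

REMARK 2. Convergence in (2) should be expected to be very slow. However, the law of $\Lambda_n(\Phi^*,\Sigma^*)$ depends only on $(n,d,M)$ and can be simulated from white noise. Since the limit law is continuous, Theorem 2 shows that the quantiles of this law give a test of asymptotically exact level when applied to least squares residuals.

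## APPENDIX

**A.1. Proof of Lemma 4.** The score for $\bar\gamma$ is the conditional expectation of $\sum e_t$ given the data, and its $L^r$ norm is $O(\sqrt n)$. We therefore fix $\bar\gamma$ and differentiate in a unit direction of $(w,z,\omega,\varrho)$. On the domain of the lemma $|\mu|\le C\sqrt g$. The derivative of $\rho$ is $O(g)$, and those of $\sqrt g$ and $|\mu|$ are $O(\sqrt g)$.

Put $\eta_t=Y_t-\bar\gamma$ and write $P_\theta(X_t=1\mid Y_1,\dots,Y_{t-1})=\pi_t=w(1+zv_t)$. Let $\lambda_i$ be the density of $N((i-w)\mu,I)$ with respect to $N(0,I)$, evaluated at $\eta_t$. Put

$$N=(1-\pi_t)\lambda_0+\pi_t\lambda_1,\qquad f=\frac{(1-\pi_t)(\lambda_1-\lambda_0)}{|\mu|N}.$$

The filter recursion becomes

$$v_1=0,\qquad v_{t+1}=\rho\{v_t+(\sqrt g+|\mu|v_t)f\}.\tag{17}$$

Write $O^*(u)$ for a term bounded by $Cue^{C|\eta_t|}$. As a function of $(\pi_t,w,\omega,|\mu|)$, $f$ is smooth, with derivatives $O^*(1)$ up to order two, and it equals $(1-\pi_t)\omega\cdot\eta_t$ at $|\mu|=0$. Hence $f$ and its first derivatives in $\pi_t,w,\omega$ are linear in $\eta_t$ up to $O^*(|\mu|)$.

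It follows from (17) that both $\zeta_t=v_t$ and $\zeta_t=\dot v_t$ satisfy a recursion $\zeta_{t+1}=\rho J_t\zeta_t+R_t$, where

$$J_t=1+c_t\,\mu\cdot\eta_t+O^*(|\mu|^2),\qquad R_t=\sqrt g\,c_t'\cdot\eta_t+O^*(g\Gamma_t).$$

Here $c_t,c_t'$ are predictable, $|c_t|\le1$ and $|c_t'|\le C\Gamma_t$. For $v_t$ we have $J_t=\lambda_1/N$ and $\Gamma_t=1$. For $\dot v_t$ we have $J_t=\lambda_0\lambda_1/N^2$ and $\Gamma_t=1+v_t^2$.

Let $E_t$ be expectation under $P_\theta$ given $Y_1,\dots,Y_{t-1}$. Then $|E_t\eta_t|\le|\mu|$, and $\eta_t$ has bounded conditional exponential moments. For $j\in\{r,2r\}$ and $2\le i\le j$, this gives

$$E_tJ_t^j\le e^{C'|\mu|^2},\qquad|E_tJ_t^{j-1}R_t|\le Cg\Gamma_t,\qquad E_tJ_t^{j-i}|R_t|^i\le Cg\Gamma_t^i,$$

where $C'$ depends only on $d$ and $M$. Take $C_0=1\vee C'$. Then $\rho^jE_tJ_t^j\le\rho^2=1-g$, and the binomial formula and Young's inequality give

$$E_t\zeta_{t+1}^j\le(1-g/2)\zeta_t^j+Cg\Gamma_t^j.$$

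We conclude first that $\|v_t\|_{2r}\le C$, and then that $\|\dot v_t\|_r\le C$.

The predictive density of $\eta_t$ with respect to $N(0,I)$ is

$$N=1+a\sqrt g\,(\sqrt g\,f_1+v_tf_2),\qquad f_1=\frac{(1-w)\lambda_0+w\lambda_1-1}{w|\mu|^2},\qquad f_2=\frac{\lambda_1-\lambda_0}{|\mu|}.$$

By Taylor's formula, $f_1,f_2$ and their first derivatives are $O^*(1)$, and so is $1/N$. The martingale differences $\dot N/N$ thus have $L^r$ norm at most $C\sqrt g(|\dot a|+a)$. Burkholder's inequality completes the proof. □

**A.2. Proof of Proposition 2.** We construct, for each scale, an event of probability at least $1-m^{-c}$ on which the assertions hold. This suffices, since the scales are powers of two and the smallest one tends to infinity.

Cover $\mathcal B_m$ by $H^C$ boxes of sides of order $(|\nu|/H,1/H,1/H)$, none crossing $\beta=1/2$. On a box let $s$ be the value of $2\wedge(1\vee\beta^{-1})$ at its center. Then $\lambda$ and $K$ vary by bounded factors, $s\beta\le1+C/H$ and $m\delta^s\le CK$. For short $I$ we have $|\nu|^2|I|\le CH$, and $\log u_I$ varies over the box by $O(1+|\nu||S_I|/H)$. A Gaussian integration gives

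$$\big\|\sup u_I\big\|_s\le C\lambda.\tag{18}$$

The same bound holds for derivatives of $u_I$ of any fixed order, after rescaling the box to a unit cube. By Markov's inequality and a union bound, an error term is acceptable if its supremum over a box has mean at most $m^{-c}(1+K)$.

*Exceptional runs.* The path $X\equiv1$ contributes at most one to $e^L$, because $|\bar Y|\le|\gamma+\mu|/2$. A run containing exactly one of the times $1,n$ has weight $p(1-q)^{-1}e^{\beta W_I}$. By (6) and (18), the short runs of this kind have an acceptable total weight. So do the short runs that meet the interval left over after the last block.

Outside an event of probability $1/m$, all intervals that are not short satisfy $|S_I|\le\frac16|I|\sqrt{m/n}$. Indeed, sort the endpoints into $O(m)$ groups of $\lceil n/m\rceil$ consecutive times; a maximal inequality gives a failure probability $Ce^{-cC_1H}$ for each pair of groups. These intervals then have $W_I\le-|\nu|^2|I|/4$, and their total weight is at most $1/m$ if $C_1$ is large.

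Let $Z(u)=\sum\prod u_I$, the sum being over families of separated short intervals in the union of the blocks. Admitting further intervals of total weight $R$ multiplies $Z$ by at most $e^R$. Apart from the path $X\equiv1$ and an acceptable error, we thus have

$$L=n\gamma\cdot\bar Y-\frac n2|\gamma|^2+\log Z(u)+\log P_\theta(X\equiv0).\tag{19}$$

Clearly $P_\theta(X\equiv0)\le1/Z(u^0)$. If $\beta\le3/4$, then $\kappa_0\ge c|\mu|^2$, so the exceptional runs also have total weight at most $m^{-c}$ in the law of $X$. In that case the inequality is an equality up to a factor $e^{m^{-c}}$.

If $k>4H$, then $\log Z(u)$ is at most $\sum u_I$ evaluated at $k=4H$. There $\delta\le m^{-2}$, so (18) and (19) give $L^*\le C$.

*Factorization.* Let $U_b^{(2)}$ and $U_b^{(3)}$ be the total weights of the families in block $b$ having two, and at least three, intervals. Put $Z_b=1+U_b+U_b^{(2)}+U_b^{(3)}$. From $v/(1+v)\le\log(1+v)\le v$ we get

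$$|\log Z_b-\log(1+U_b)-U_b^{(2)}|\le U_b^{(3)}+U_b^{(2)}(U_b+U_b^{(2)})^{s-1}.\tag{20}$$

Let $U_b^\times$ be the total weight of the short intervals crossing the boundary between blocks $b$ and $b+1$. Let $U_b^\partial\ge U_b^\times$ be that of the short intervals within distance $\ell^*+1$ of this boundary.

Draw a family in each block independently, with probabilities proportional to the weights. Then $Z/\prod Z_b$ is the mean of $\prod(1+\tilde U_b^\times)$, where $\tilde U_b^\times$ counts only the crossing intervals separated from those drawn. An interval $I$ is drawn with probability at most $u_I$. Hence $\tilde U_b^\times=U_b^\times$ except with probability $1\wedge U_b^\partial$. Jensen's inequality gives

$$0\le\sum_bU_b^\times-\log\frac Z{\prod_bZ_b}\le2\sum_b(U_b^\partial)^s.\tag{21}$$

Separated intervals have independent weights. By (18) and Hölder's inequality, the supremum of the right-hand side of (20) has mean at most $C(\tau H\delta)^{s+1}$. Also $\|\sup U_b^\partial\|_s\le CH^2\delta$. Since $B\asymp m/\tau$, the errors in (20) and (21) have total mean at most

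$$CK(\tau^2H^3\delta+H^4/\tau)\le m^{-c}K.$$

The same bound holds for the deterministic weights $u^0_I\le C\lambda$.

*The remaining terms.* The sums over $b$ of $U_b^{(2)}-\mathbb EU_b^{(2)}$ and of $U_b^\times-\mathbb EU_b^\times$ each have independent terms, with $L^s$ norms at most $CH^2\delta$. So do their derivatives. For independent centered variables and $1\le s\le2$, one has $\mathbb E|\sum\zeta_b|^s\le2\sum\mathbb E|\zeta_b|^s$ [von Bahr and Esseen (1965)]. The supremum of a function on a unit cube is bounded by the sum of the $L^1$ norms of its mixed derivatives of order at most one in each variable. The suprema of our two sums therefore have mean at most $C(BH^4\delta^s)^{1/s}\le m^{-c}(1+K)$.

Finally, $\mathbb Eu_I=u^0_Ie^{-\mu\cdot\gamma|I|}$. The means of $U_b^{(2)}$ and $U_b^\times$ thus differ from the same quantities for $u^0$ by a total of at most

$$CB|\mu||\gamma|\ell^*H^2\delta\le m^{-c}(K+n|\gamma|^2).$$

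Hence $\log Z(u)-\log Z(u^0)=\sum_b\log\{(1+U_b)/(1+U^0)\}+O(\mathrm{err})$. Inserting this into (19) proves the proposition. □

**A.3. Proofs of Lemmas 5–7.** We work in one block and drop its index. Sums over intervals are over short ones. Put

$$f=\frac{1+U}{1+\mathbb EU},\qquad u_I^-=u_I\wedge|\nu|^4,\qquad U^-=\sum_Iu_I^-.$$

Recall that $T|\nu|^2\asymp\tau$ and $K/B\asymp\tau\sigma e^{-k}$. Since $\mathbb EU\le C\tau H\delta$, we have $f\ge1/2$.

For an interval of length $\ell$ write $S_\ell,W_\ell$, and define

$$\mathcal G_j(v)\,dv=|\nu|^2\sum_{\ell\ge1}\mathbb E\big[|\nu|^j|S_\ell-\ell\nu|^j;\ W_\ell\in dv\big].$$

Put $s=|\nu|^2\ell$ and let $\phi_s$ be the $N(0,s)$ density. Then $W_\ell$ has density $e^{-v}\phi_s(v-s/2)$. The component of $|\nu|(S_\ell-\ell\nu)$ along $\nu$ is $W_\ell-s/2$, and the other components are independent $N(0,s)$ variables. The term $\ell$ in $e^v\mathcal G_j(v)$ is therefore at most $C|\nu|^2s^{(j-1)/2}e^{-(v-s/2)^2/(3s)}$. Summing, and using $e^{-v}\phi_s(v-s/2)=\phi_s(|v|-s/2)$ when $v<0$, we get

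$$\mathcal G_j(v)\le Ce^{-v}(1+v)^{j/2}\quad(v\ge0),\qquad\mathcal G_j(v)\le C(1+|v|)^j\quad(v<0).\tag{22}$$

For $v\ge1$ the function $s\mapsto\phi_s(v-s/2)$ is unimodal, with integral 2 and maximum $O(v^{-1/2})$. Hence

$$e^v\mathcal G_0(v)=2+O(v^{-1/2}).\tag{23}$$

By (22) with $j=2$, the lengths with $|s-2v|>v^{3/4}$ contribute only $O(v^{-1/2})$ to (23). If $C_1$ is large, (23) therefore remains true for $v\le12H$ when the sum is restricted to $\ell\le\ell^*/2$.

LEMMA 10. *Let $R_I=1+|W_I-h_*|/\sigma+|\nu|\,\big|S_I-|I|\nu\big|/\sqrt{\bar\sigma}$. On $\mathcal B_m$, for $0\le j\le r$,*

$$\sum_I\mathbb E[u_IR_I^j;\ W_I>h]+\sum_{I\cap J\ne\varnothing}\mathbb E[u_I^-u_J^-R_I^jR_J^j]\le CK/B.$$

PROOF. If $\beta\ge1-1/H$, then $\sigma\asymp H$, and Gaussian tilting gives $\mathbb E[u_IR_I^j]\le C|\nu|^4e^{-h}$. The first sum is then at most $C\tau He^{-h}$, as required. Otherwise (22) bounds it by

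$$C\tau\int_h^\infty e^{\beta(v-h)-v}(1+|v-h_*|/\sigma)^j\,dv.\tag{24}$$

For the second sum, condition on the data in $I\cap J$ and let $v=W_{I\cap J}$. For any $s\in[0,\beta]$ we have $u_I^-\le|\nu|^4e^{s(W_I-h)}$, and likewise for $J$. Choose $s=\beta\wedge\frac34$ if $v\le h$, and $s=\beta\wedge\frac14$ if $v>h$. The symmetric difference of $I$ and $J$ consists of a left and a right piece, possibly empty, which are independent of each other and of $I\cap J$. A piece of length $\ell$ contributes $e^{-s(1-s)|\nu|^2\ell/2}$ times a polynomial in $|\nu|^2\ell$, and this sums over $\ell$ to $O(|\nu|^{-2})$. By (22) the second sum is at most

$$C\tau\int e^{2s(v-h)-v_+}(1+v_-)^{2j}(1+|v-h_*|/\sigma)^{2j}\,dv.\tag{25}$$

By the definition of $\sigma$, and since $h\le CH$, the integrands of (24) and (25) without their last factor are at most $Ce^{-k}e^{-c|v-h_*|/\sigma}$. Both expressions are thus $O(\tau\sigma e^{-k})$. □

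PROOF OF LEMMA 5. The derivative of $\log u_I$ is

$$4\nu\cdot\dot\nu/|\nu|^2+\beta\dot\nu\cdot(S_I-|I|\nu)+\dot\beta(W_I-h_*)-(\beta\vee\tfrac12)\dot k=O(R_I).$$

Under the density $f$, the score of the block is $\dot U/(1+U)$ minus its mean. By Rosenthal's inequality it suffices to find constants $c_2,c_r$ such that

$$\mathbb E\big[(1+U)\,|\dot U/(1+U)-c_j|^j\big]\le CK/B,\qquad j=2,r.$$

Write $\dot U=\dot U'+\dot U''$, where $\dot U'$ collects the intervals with $W_I\le h$. By Hölder's inequality, $|\dot U''|^j(1+U)^{1-j}\le C\sum_{W_I>h}u_IR_I^j$, and Lemma 10 bounds the mean of this.

Let $N=\sum u_I^-R_I^{r/2}$. Disjoint intervals are independent, so Lemma 10 gives $\operatorname{var}N\le CK/B$. The same holds for $\operatorname{var}\dot U'$, on treating the positive and negative parts of its terms separately. Moreover, $\mathbb EN$ and $\mathbb EU$ are at most $\tau H^C\delta$, and the cube of this quantity is at most $\tau\delta^2\le CK/B$.

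For $j=2$ take $c_2=\mathbb E\dot U'$. The remaining terms are bounded by $C(\operatorname{var}\dot U'+c_2^2\,\mathbb EU)$. For $j=r$ take $c_r=0$. Hölder's inequality gives

$$|\dot U'|^r(1+U)^{1-r}\le C(N^2\wedge N^r)\le C\{(N-\mathbb EN)^2+(\mathbb EN)^r\}.$$

In both cases the required bound follows. □

LEMMA 11. *On $\mathcal B_m$ we have $\mathbb P(\max_IW_I>v)\le C\tau e^{-v}$. If $0.4\le\beta\le0.6$, then also*

$$\mathbb E(U^-)^4+\mathbb E\big\{\sqrt f-1-\tfrac12(U^--\mathbb EU^-)\big\}^2\le C\tau e^{-h}.\tag{26}$$

PROOF. We prove the first bound for all intervals in the block. Sort the left endpoints into $O(\tau)$ groups of $\lceil n/m\rceil$ consecutive times. Let $\Omega$ be the oscillation of the walk $W$ over a group, so that $\mathbb Ee^\Omega\le C$. After the end of the group the exponential of the walk is a martingale. It rises by more than $v-\Omega$ with conditional probability at most $e^{\Omega-v}$, and the bound follows.

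Let $v\ge2\log\tau$. Let $O_1$ and $O_2$ be $|\nu|^2$ times the numbers of right and of left endpoints of intervals in the block with $W_I>v$. By time reversal they have the same law. The right endpoints are the times at which the reflected walk $\max_iW_{[i,t]}$ exceeds $v$.

Condition on the past before the first such time. By log-concavity, the overshoot is stochastically smaller than $|\nu|\,|N(0,1)|$. Afterward the reflected walk is the maximum of a free walk started from the current value and a fresh reflected walk. Since $\mathbb Ee^{W_\ell/2}=e^{-|\nu|^2\ell/8}$, the time the free walk spends above $v$ has $L^8$ norm $O(|\nu|^{-2})$. Therefore

$$\|O_1\|_8\le(C\tau e^{-v})^{1/8}(C+\|O_1\|_8),$$

and so $\mathbb EO_1^8\le C\tau e^{-v}$. The count $N(v)=|\nu|^4\#\{I\text{ short}:W_I>v\}$ is at most $O_1O_2$, whence $\mathbb EN(v)^4\le C\tau e^{-v}$.

Now $U^-=\int_{-\infty}^h\beta e^{\beta(v-h)}N(v)\,dv$. As $N(v)\le C\tau H$, the levels $v\le2\log\tau$ contribute at most $\tau^3\delta\le e^{-h/4}$. Minkowski's inequality for the other levels gives the fourth moment bound in (26). The second bound in (26) follows from it, together with $\mathbb E(U-U^-)\le C\tau e^{-h}$ [by (22)] and

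$$|\sqrt{1+U}-1-U^-/2|\le\sqrt{U-U^-}+(U^-)^2.\qquad\square$$

PROOF OF LEMMA 6. We first show that

$$1-\mathbb E\sqrt f=\tfrac12\mathbb E(\sqrt f-1)^2\ge cK/B.\tag{27}$$

Suppose $|\beta-1/2|\le\epsilon_0$, a small constant. The $u_I^-$ are increasing functions of the independent variables $\nu\cdot Y_t$, so their covariances are nonnegative. In $\operatorname{var}U^-$ keep only the pairs in which $|I|\le\ell^*/2$ and $J$ extends $I$ by at most $\lceil n/m\rceil$ on each side. For these, $\mathbb E[u_J^-\mid W_I]\ge cu_I^-$. By (23),

$$\operatorname{var}U^-\ge c\tau\int_C^he^{2\beta(v-h)-v}\,dv-C\tau\delta^2\ge\tau e^{-k}(c\sigma-C).$$

If $\epsilon_0$ is small then $\sigma$ is large, and (26) gives (27).

Suppose $\beta\ge1/2+\epsilon_0$. For $1\le a\le\sigma$ and a constant $a_0$, let $F=\{\max W_I>h+a+a_0\}$. By (23) and Lemma 11,

$$\mathbb E[f;F]\ge\tfrac12\sum_I\mathbb E[u_I;\ W_I>h+a+a_0]\ge c\tau\sigma e^{-h-a_0/2},\qquad e^a\,\mathbb P(F)\le C\tau e^{-h-a_0}.$$

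Choosing $a_0$ large, we find

$$\mathbb E[f;\ f\ge e^a]\ge cK/B.\tag{28}$$

The case $a=1$ gives (27).

By (27) and Markov's inequality, $e^{y'}\mathbb P(\tilde L>y')\le e^{y'/2-cK}$. The same quantity is also at most $C$ times the largest probability that $\tilde L$ falls in a unit interval, under the law with density $e^{\tilde L}$. For a sum of $B$ independent copies of a variable $\zeta$, this probability is at most $C\{B\,E[(\zeta-\zeta')^2\wedge1]\}^{-1/2}$, where $\zeta'$ is an independent copy [Esseen (1968)]. Since $f\ge1/2$,

$$\mathbb E\big[ff'\{\log^2(f/f')\wedge1\}\big]\ge\tfrac12\mathbb E(\sqrt f-\sqrt{f'})^2\ge1-\mathbb E\sqrt f.$$

Together with (27), this gives the bound $CK^{-1/2}$.

Finally, if $\beta\ge1-1/x$, then $\sigma\ge cx$. Put $s=1-1/\sigma$. The function $1-s+sf-f^s$ is nonnegative, and it exceeds $f/2$ where $f\ge e^\sigma$. By (28), $\mathbb Ef^s\le1-cK/B$. Thus $e^{y'}\mathbb P(\tilde L>y')\le e^{y'/\sigma-cK}\le Ce^{-cK}$. □

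PROOF OF LEMMA 7. Clearly $\xi\ge-\mathbb EU\ge-1/2$. The variable $F$ is at most $e^{-\beta(h-h_0)}$ times the value of $U^-$ for $h=h_0$. By (26),

$$B\,\mathbb EF^4\le Ce^{x^2-4\beta(h-h_0)}\le e^{-x^2+Cx},$$

which gives the moment bound.

Next, $\operatorname{var}(U^--F)\le C\tau e^{-h}x^2$. To see this, repeat the derivation of (25) with $j=0$. The levels $v\ge h_0$ contribute at most $C\tau e^{-h}(h-h_0)$. For $v<h_0$ use instead

$$u_I^-\mathbf 1_{\{W_I>h_0\}}\le|\nu|^4e^{\beta(h_0-h)}e^{3(W_I-h_0)/4},$$

which gives a contribution of at most $C\tau e^{-h}$.

Combining this with (26) and $\sqrt{1+\xi}=1+\xi/2+O(\xi^2)$, we get

$$B\,\mathbb E(\sqrt f-\sqrt{1+\xi})^2\le Cme^{-h}x^2=Cx^2K/\sigma\le Cx^{3-\alpha}.$$

Squared Hellinger distances are subadditive over products, and the $L^1$ distance is at most twice the Hellinger distance. The last assertion follows. □

**A.4. Proof of Lemma 8.** Put $\psi(v)=e^{-\epsilon(h_0-v)}\mathbf 1_{\{v\le h_0\}}$ and $\Upsilon_I=e^{W_I/2}\psi(W_I)$. Then

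$$\Xi=\lambda e^{\epsilon h_0}\sum_I(\Upsilon_I-\mathbb E\Upsilon_I),\qquad\|\Upsilon_I\|_2\le1,\qquad\mathbb E\Upsilon_I\le e^{-|\nu|^2|I|/8}.$$

Primes refer to $\vartheta'$. Let $\nu^*=(\nu+\nu')/2$ and $O=I\cap J$. Let $\mathbb Q$ give the observations mean $\nu^*$ on $O$, mean $\nu/2$ on $I\setminus O$ and mean $\nu'/2$ on $J\setminus O$. Completing the square gives

$$\mathbb E[\Upsilon_I\Upsilon_J']=e^{-(|\nu-\nu'|^2|O|+|\nu|^2|I\setminus O|+|\nu'|^2|J\setminus O|)/8}\ \mathbb E_{\mathbb Q}[\psi(W_I)\psi'(W_J')].\tag{29}$$

*The same cube.* Here $|\nu-\nu'|\le Cx^2|\nu|/\sqrt H$. We sum (29) over overlapping pairs and measure errors relative to $n|\nu|^{-6}/(\epsilon+\epsilon')$. Pairs whose symmetric difference is longer than $x^2/|\nu|^2$ give an error $e^{-cx^2}$.

For the other pairs let $W^*=\nu^*\cdot S_O-|\nu^*|^2|O|/2$. We have

$$W_O-W^*=\tfrac12(\nu-\nu')\cdot(S_O-|O|\nu^*)-|\nu-\nu'|^2|O|/8.$$

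Outside $\mathbb Q$-probability $e^{-cx^2}$, both $W_I$ and $W_J'$ are therefore within $x^5$ of $W^*$. In that case

$$\psi(W_I)\psi'(W_J')=\psi(W^*)\psi'(W^*)\{1+O(x^{5-\alpha})\}+O(\mathbf 1_{\{|W^*-h_0|\le x^5\}}).$$

Summed over $|O|$, the $\mathbb Q$-density of $W^*$ is $|\nu^*|^{-2}e^v\mathcal G_0(v)$, with $\mathcal G_0$ taken at $\nu^*$. By (22), the indicator gives an error $O(x^{5-\alpha})$, and the levels $v<h_0-x/(\epsilon+\epsilon')$ give an error $O(e^{-x})$. At the other levels, (23) and the comment following it allow us to assume that $|\nu^*|^2|O|=2H\{1+O(x^{2-\alpha})\}$. Then

$$|\nu-\nu'|^2|O|/8=|z_1-z_1'|^2/2+O(x^{6-\alpha}).$$

The left and right pieces of the symmetric difference each sum to $\coth(|\nu_i|^2/16)\{1+O(x^2/\sqrt H)\}$. There are $n\{1+O(m^{-c})\}$ positions, and $\int\psi\psi'=1/(\epsilon+\epsilon')$. The products of the means sum to $O(n|\nu|^{-6})$. Altogether,

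$$\sum_{I,J}\operatorname{cov}(\Upsilon_I,\Upsilon_J')=\frac{2n\coth^2(|\nu_i|^2/16)}{|\nu_i|^2(\epsilon+\epsilon')}\Big\{e^{-|z_1-z_1'|^2/2}+O(x^{6-\alpha})\Big\}.$$

In particular, $\operatorname{var}\sum\Upsilon_I\asymp n|\nu|^{-6}/\epsilon$, which gives $V\asymp K$. Since $2\sqrt{\epsilon\epsilon'}/(\epsilon+\epsilon')=1/\cosh(z_2-z_2')$, we also obtain (11).

*Different cubes at comparable scales.* Suppose $(\log n)^{-4}\le|\nu'|/|\nu|\le1$. By construction of the cubes, $|\nu-\nu'|\ge cx|\nu|/\sqrt H$. If $|\nu|^2|I|\ge H/2$, then both $\mathbb E\Upsilon_I$ and the exponential factor in (29) are at most $e^{-cx^2}$. Otherwise, tilting by $e^{W_I}$ gives

$$\|\Upsilon_I\|_2^2\le e^{-\epsilon H/2}+e^{-cH}\le e^{-cx^2}.$$

There are at most $n|\nu|^{-3}|\nu'|^{-3}(\log n)^C$ overlapping pairs. The correlation is thus $O(e^{-cx^2})$.

*Distant scales.* Suppose $|\nu'|/|\nu|\le(\log n)^{-4}$. For $|I|=\ell$ and $j\le2$, tilting by $e^{W_I/2}$ gives

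$$\mathbb E[|S_I|^j\Upsilon_I]\le Ce^{-|\nu|^2\ell/8}(|\nu|\ell+\sqrt\ell)^j.\tag{30}$$

Since $\mathbb E[Y_t\mid S_I]=S_I/\ell$ for $t\in I$, it follows that $\sum_I|\mathbb E[Y_t\Upsilon_I]|\le C|\nu|^{-3}$. The part of $\Xi$ that is linear in the data therefore carries a fraction $O(\epsilon)$ of its variance. The linear parts contribute $O(x^{-\alpha})$ to the correlation.

By the Hermite expansion, the remaining parts of $\Upsilon_I$ and $\Upsilon_J'$ have covariance at most $\operatorname{corr}(W_I,W_J')^2\le|O|/|J|$ in absolute value. Summed over the positions of $J$, this is at most $|I|$. The total is $O(n|\nu|^{-4}|\nu'|^{-2}\log^3n)$, which contributes $O(1/\log n)$ to the correlation.

*Autocovariances.* The matrix $Y_tY_{t'}^T-\mathbf 1_{\{t=t'\}}I$ is uncorrelated with $\Upsilon_I$ unless both times lie in the interval. In that case its conditional mean given $S_I$ has norm at most $C(|S_I|^2+\ell)/\ell^2$. By (30), each entry of $A_j$ has covariance $O(\sqrt n|\nu|^{-2})$ with $\sum\Upsilon_I$. Dividing by the standard deviation of this sum gives $O(|\nu|\sqrt\epsilon)=O(x^{-\alpha/2})$. □
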